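\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Twisted Symmetric Group Actions in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract.
Fix a field $K$ and a non-zero element $a\in K$. The symmetric group $S_n$ has a twisted action on $K(x_1,\ldots,x_n)$, in which an even permutation $\sigma$ sends $x_i$ to $x_{\sigma(i)}$ and an odd one sends $x_i$ to $a/x_{\sigma(i)}$. Hoshi and Kang showed that the fixed field is rational for $n=3,4,5$ and left the case $n\geq 6$ open.
Theorem. The field $K(x_1,\ldots,x_n)^{S_n}$ is rational over $K$ for every $n$, every $K$ and every $a$.

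%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{se1}

Let $x_1,\ldots,x_n$ be independent variables over an arbitrary field $K$, where $n\geq 2$, and let $a\in K^\times$. The twisted action of the symmetric group $S_n$ on $K(x_1,\ldots,x_n)$ is the action by $K$-automorphisms with
\begin{align}
\sigma(x_i):=
\begin{cases}
x_{\sigma(i)}, & \text{if }\sigma\in A_n,\\
a/x_{\sigma(i)}, & \text{if }\sigma\in S_n\setminus A_n,
\end{cases}\label{act}
\end{align}
where $A_n$ is the alternating group. For a subgroup $G\subset S_n$, the symbol $K(x_1,\ldots,x_n)^G$ always means the fixed field for this action. The question is whether $K(x_1,\ldots,x_n)^{S_n}$ is rational, that is, purely transcendental, over $K$.

For $n=2$ this field is generated by $x_1+a/x_2$ and $x_1/x_2$. Two further cases are known.

\begin{theorem}[Hajja and Kang {\cite[Theorem 3.5]{HaK}}]\label{thHaK}
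If $a$ is a square in $K$, then $K(x_1,\ldots,x_n)^{S_n}$ is rational over $K$ for all $n$.
\end{theorem}

\begin{theorem}[Hoshi and Kang {\cite[Theorem 1.2]{HoK}}]\label{thHoK}
If $3\leq n\leq 5$, then $K(x_1,\ldots,x_n)^{S_n}$ is rational over $K$ for all $a\in K^\times$.
\end{theorem}

The degrees $n\geq 6$ were left open in \cite{HoK}. We answer the question completely.

\begin{theorem}\label{thmain}
For every field $K$, every $a\in K^\times$ and every $n\geq 2$, the fixed field $K(x_1,\ldots,x_n)^{S_n}$ of the action $(\ref{act})$ is rational over $K$.
\end{theorem}

The field in question is the fixed field of an involution of $K(x_1,\ldots,x_n)^{A_n}$, so it is tied to Noether's problem for $A_n$. The proof of Theorem \ref{thHoK} treats each degree separately, and for $n=5$ it relies on Maeda's generators for the invariants of $A_5$ \cite{Mae}. Very recently Scavia, Tschinkel and Zhang \cite{STZ} proved that $K(x_1,\ldots,x_n)^{A_n}$ is rational for all $n$ and $K$. They obtain generators from the Calogero--Moser matrix $\bigl(1/(x_i-x_j)\bigr)$, and their construction is our starting point. It does not by itself settle the twisted problem, because the involution acts on their generators in a non-linear way (see Formula (\ref{cong})).

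In Section \ref{se2} we introduce a second matrix, which plays for the wreath product $W=S_2\wr S_{\lfloor n/2\rfloor}\subset S_n$ the role that the Calogero--Moser matrix plays for $S_n$. This is the main new ingredient. Comparing the two matrices gives an isomorphism between the ordinary invariant fields of $S_n$ and of $W$, which is compatible with scaling and with inverting the variables (Theorem \ref{thiso}).

Section \ref{se3} treats the case char $K\neq 2$. We combine this isomorphism with the conic bundle of \cite[Section 3]{HoK} to show that the twisted fixed fields of $S_n$ and $W$ are isomorphic (Theorem \ref{thred}). We then prove that the latter is rational, by a descent on the degree borrowed from the classical proofs of Springer's theorem and Knebusch's norm principle \cite[Chapter VII]{La}. Section \ref{se4} treats the case char $K=2$, where the first matrix suffices. The arguments that we take from \cite{STZ} are short, and we reproduce them with attribution.

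%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Using two alternating matrices}\label{se2}

In this section $k$ is any field and $E:=k(z_1,\ldots,z_n)$. For $G\subset S_n$, let $F_G\subset E$ be the field of functions unchanged by the \emph{ordinary} permutations $z_i\mapsto z_{\sigma(i)}$, $\sigma\in G$. Let $f\mapsto f^*$ be the $k$-automorphism of $E$ with $z_i^*=1/z_i$. We apply it to matrices entry by entry, and to polynomials in an indeterminate $T$ coefficient by coefficient. An element $f\in E$ is \emph{homogeneous of degree $d$} if $f(tz_1,\ldots,tz_n)=t^df$ for an indeterminate $t$.

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Define $i':=n+1-i$ and
\[
W:=\{\sigma\in S_n : \sigma(i')=\sigma(i)'\text{ for all }i\}\cong S_2\wr S_m .
\]
To each of the groups $G=S_n$ and $G=W$ we attach an alternating $n\times n$ matrix $L$. Its diagonal entries are zero, and for $i\neq j$
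\begin{align}
L_{ij}:=\frac{1}{z_i-z_j}\quad (G=S_n),\qquad
L_{ij}:=\frac{z_{i'}+z_{j'}}{z_iz_{j'}-z_jz_{i'}}\quad (G=W).\label{defL}
\end{align}
The denominators on the right are non-zero because the $n$ ratios $z_{i'}/z_i$ are distinct. In both cases define
\[
D:=\diag(z_1,\ldots,z_n),\quad M:=LD,\quad e:=(1,\ldots,1)^t,\quad J:=ee^t,
\]
\[
g(T):=\det(TI-M),\qquad h(T):=e^tD\adj(TI-M)\,e,
\]
where $\adj$ denotes the adjugate. Let $\Pi$ be the permutation matrix of $i\mapsto i'$.

The entries of $L$ are homogeneous of degree $-1$, and permuting the variables by $\sigma\in G$ sends $L_{ij}$ to $L_{\sigma(i)\sigma(j)}$. Hence the coefficients of $g$ and $h$ lie in $F_G$, and they are homogeneous of degree $0$ and $1$ respectively. From (\ref{defL}) we also read off
\begin{align}
L^*=-DLD,\qquad\text{so that}\qquad M^*=-DL=M^t,\qquad g^*=g.\label{star}
\end{align}

\begin{lemma}\label{lemM}
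{\rm (i)} The matrix $M+J-I$ equals $DMD^{-1}$ if $G=S_n$, and it equals $-\Pi M\Pi$ if $G=W$.

{\rm (ii)} The vectors $e,Me,\ldots,M^{n-1}e$ form a basis of $E^n$, and $g(T)$ is prime to $g(T+1)g(T-1)$.
\end{lemma}

\begin{proof}
(i) All the matrices being compared have zero diagonal. Let $i\neq j$. If $G=S_n$, then $M_{ij}+1=z_i/(z_i-z_j)=z_iM_{ij}/z_j$. If $G=W$, then
\[
M_{ij}+M_{i'j'}
=\frac{z_j(z_{i'}+z_{j'})-z_{j'}(z_i+z_j)}{z_iz_{j'}-z_jz_{i'}}=-1 .
\]

(ii) As in \cite[Lemma 2]{STZ}, substitute $z_i=s^i$ with $s$ an indeterminate. Both expressions in (\ref{defL}) become $1/(s^i-s^j)$, so $M_{ij}$ becomes $s^j/(s^i-s^j)$. Now put $s=0$. The resulting matrix $M_0$ has entries $-1$ below the diagonal and $0$ elsewhere. The first $j$ coordinates of $M_0^je$ vanish and the next one is $(-1)^j$. Thus $\det(e,Me,\ldots,M^{n-1}e)$ specializes to $\pm1$. Moreover $g$ specializes to $T^n$, so the resultant of $g(T)$ and $g(T+1)g(T-1)$ also specializes to $\pm1$.
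\end{proof}

Define a non-degenerate symmetric bilinear form on $E^n$ by $\langle u,v\rangle:=u^tDv$. Since $DM=DLD$ is alternating,
\begin{align}
\langle u,Mu\rangle=0,\qquad \langle Mu,v\rangle=-\langle u,Mv\rangle .\label{skew}
\end{align}
With $R(T):=(TI-M)^{-1}$, we have
\begin{align}
h(T)/g(T)=\langle e,R(T)e\rangle=\sum_{i\geq0}\langle e,M^ie\rangle\,T^{-i-1}.\label{ser}
\end{align}

\begin{lemma}\label{lemgh}
We may write
\[
g(T)=T^{\varepsilon}P(T^2),\qquad h(T)=T^{1-\varepsilon}U(T^2)
\]
with $P$ monic of degree $m$ and $\deg U<n-m$. Moreover,
\begin{align}
&\det(TI-M-J)=g(T-1),\qquad e^tR(T)e=1-\frac{g(T-1)}{g(T)},\label{shift}\\
&h(T)\,h^*(T)\equiv -g(T+1)\,g(T-1)\pmod{g(T)}.\label{cong}
\end{align}
\end{lemma}

\begin{proof}
The principal minors of odd order of $L$ vanish, hence so do those of $M$. This gives the shape of $g$. By (\ref{skew}), $\langle e,M^{2i+1}e\rangle=\pm\langle M^ie,M\,M^ie\rangle=0$. Thus only odd powers of $T$ occur in (\ref{ser}). As $\deg h<n$, this gives the shape of $h$.

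Since $g(-T)=(-1)^ng(T)$, the characteristic polynomial of $-M$ is $g$. By Lemma \ref{lemM} (i), the same holds for $M+J-I$. This is the first formula of (\ref{shift}). The second follows because $\det(TI-M-ee^t)=g(T)\bigl(1-e^tR(T)e\bigr)$.

Define $v:=D^{-1}e$. By (\ref{star}), $h^*/g=e^tD^{-1}R(T)^te=\langle v,R(T)v\rangle$. We have $\langle v,R(T)e\rangle=e^tR(T)e$, and $\langle e,R(T)v\rangle=-\langle v,R(-T)e\rangle$ by (\ref{skew}). Therefore
\[
\begin{pmatrix}\langle e,Re\rangle&\langle e,Rv\rangle\\
\langle v,Re\rangle&\langle v,Rv\rangle\end{pmatrix}
=\frac{1}{g(T)}
\begin{pmatrix}h(T)&g(T+1)-g(T)\\ g(T)-g(T-1)&h^*(T)\end{pmatrix}.
\]
By the Cauchy--Binet formula, the determinant of the left side is an $E$-linear combination of $2\times2$ minors of $R(T)$. By Jacobi's formula for the minors of an inverse matrix, each of these lies in $g^{-1}E[T]$. So $g$ divides the determinant of the polynomial matrix on the right, which is (\ref{cong}).
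\end{proof}

For $G=S_n$, the next theorem and its proof are due to Scavia, Tschinkel and Zhang \cite[Proposition 3]{STZ}. They use the first coefficients of the series (\ref{ser}) in place of the coefficients of $U$.

\begin{theorem}\label{thgen}
Let $G=S_n$ or $G=W$. The $m$ non-leading coefficients of $P$ and the $n-m$ coefficients of $U$ generate $F_G$ over $k$. In particular they are algebraically independent.
\end{theorem}

\begin{proof}
Let $F\subset F_G$ be the field generated by these coefficients. Let $V$ be the $F$-span of the basis $e,Me,\ldots,M^{n-1}e$ of $E^n$. Then $MV\subset V$, since $g\in F[T]$. By (\ref{skew}) and (\ref{ser}), the form $\langle\ ,\ \rangle$ takes values in $F$ on $V$. By (\ref{shift}), all $e^tM^ie$ lie in $F$, so $JV\subset V$. Any matrix which maps $V$ into itself has its characteristic polynomial in $F[T]$.

\medskip
Case 1. $G=S_n$.

By Lemma \ref{lemM} (ii), the matrices $M$ and $M-I$ have no common eigenvalue. Hence the map $X\mapsto XM-(M-I)X$ is injective on $n\times n$ matrices over $E$. It therefore restricts to a bijection of the finite-dimensional $F$-space $\{X : XV\subset V\}$. By Lemma \ref{lemM} (i) it sends $D$ to $JD$. But $JD$ belongs to this space, because $JDu=\langle e,u\rangle e$. Thus $DV\subset V$ and $\prod_i(T-z_i)\in F[T]$, which proves $F=F_{S_n}$.

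\medskip
Case 2. $G=W$.

Since $\Pi e=e$, Lemma \ref{lemM} (i) gives $\Pi M^ie=(I-J-M)^ie\in V$. So $\Pi$ preserves $V$. Its adjoint for $\langle\ ,\ \rangle$, which is $D^{-1}\Pi D$, then preserves $V$ too. Hence so does the product
\[
Q:=D^{-1}\Pi D\,\Pi=\diag(r_1,\ldots,r_n),\qquad r_i:=z_{i'}/z_i .
\]
It follows that
\[
\prod_{i}(T-r_i)\in F[T],\qquad
\sum_{i}z_ir_i^{\,j}=\langle e,Q^je\rangle\in F\quad(0\leq j<n).
\]
The $r_i$ are distinct, so the second set of relations is an invertible Vandermonde system for the $z_i$. Thus $E=F(r_1,\ldots,r_n)$ is Galois over $F$.

Let $\gamma\in\mathrm{Gal}(E/F)$, and write $\gamma(r_i)=r_{\sigma(i)}$ with $\sigma\in S_n$. The Vandermonde system forces $\gamma(z_i)=z_{\sigma(i)}$, and the relations $r_{i'}=1/r_i$ force $\sigma\in W$. Hence $\gamma$ fixes $F_W$, and $F=F_W$.
\end{proof}

\begin{theorem}\label{thiso}
There is a $k$-isomorphism $\varphi:F_{S_n}\to F_W$ which carries the polynomials $g,h$ of $S_n$ to the polynomials $g,h$ of $W$. It matches the homogeneous elements of each degree, and $\varphi(f^*)=\varphi(f)^*$ for all $f\in F_{S_n}$.
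\end{theorem}

\begin{proof}
The isomorphism exists by Theorem \ref{thgen}. It respects degrees because it does so on the generators. For either group we have $g^*=g$. Also $h$ is invertible modulo $g$, by (\ref{cong}) and Lemma \ref{lemM} (ii). So $h^*$ is the only polynomial in $F_G[T]$ of degree less than $n$ which satisfies (\ref{cong}). Therefore $\varphi$ carries the polynomial $h^*$ of $S_n$ to that of $W$, and $\varphi$ commutes with $*$ on the generators.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conic bundles: proof of Theorem \ref{thmain} when char $K\neq2$}\label{se3}

In this section char $K\neq2$. In view of Theorem \ref{thHaK}, we suppose that $a$ is not a square in $K$.

We begin with the change of variables of \cite[Section 3]{HoK}. Define
\[
\alpha:=\sqrt a,\qquad k:=K(\alpha),\qquad z_i:=\frac{\alpha-x_i}{\alpha+x_i},
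\]
so that $E=k(z_1,\ldots,z_n)=k(x_1,\ldots,x_n)$. Extend the action (\ref{act}) $k$-linearly to $E$, and let $\rho$ generate the Galois group of $E$ over $K(x_1,\ldots,x_n)$. The two actions commute, and
\[
\sigma\ :\ z_i\longmapsto\sgn(\sigma)\,z_{\sigma(i)},\qquad\quad
\rho\ :\ \alpha\longmapsto-\alpha,\quad z_i\longmapsto 1/z_i .
\]
We write $\bar f:=\rho(f)$ and $N(f):=f\bar f$. If $f\in K(z_1,\ldots,z_n)$, then $\bar f=f^*$. This applies to the coefficients of $g$ and $h$, so the isomorphism $\varphi$ of Theorem \ref{thiso} commutes with $\rho$.

Let $F_G^0$ be the field of homogeneous elements of degree $0$ in $F_G$. Call $f\in E$ \emph{$G$-skew} if the ordinary permutation of the variables by any $\sigma\in G$ multiplies $f$ by $\sgn(\sigma)$. The following lemma is a variant of \cite[Lemma 3.1]{HoK}.

\begin{lemma}\label{lemconic}
Let $G\subset S_n$, and let $y\neq0$ be $G$-skew and homogeneous of degree $1$. Then $y$ is transcendental over $F_G^0$, $N(y)\in F_G^0$, and
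\[
K(x_1,\ldots,x_n)^G=F_G^0(y)^{\langle\rho\rangle}.
\]
\end{lemma}

\begin{proof}
Let $E^0$ be the field of homogeneous elements of degree $0$ in $E$. Then $E=E^0(y)$ with $y$ transcendental over $E^0$. The twisted action of $G$ agrees with the ordinary one on $E^0$, and it fixes $y$. So its fixed field in $E$ is $F_G^0(y)$, and we take $\rho$-invariants. Finally $\bar y$ is $G$-skew of degree $-1$, so $N(y)\in F_G^0$.
\end{proof}

\begin{lemma}\label{lemPf}
Let $G=S_n$ or $G=W$. There is a $G$-skew element $\pi_G$, homogeneous of degree $-m$, such that $N(\pi_G)=(-1)^mg(\varepsilon)\neq0$.
\end{lemma}

\begin{proof}
We have $g(\varepsilon)\neq0$ by Theorem \ref{thgen}. In both cases below, $\pi_G$ is a Pfaffian which is a form of degree $m$ in the entries of $L$. It is $G$-skew by the rule $\Pf(HXH^t)=\det H\cdot\Pf(X)$.

\medskip
Case 1. $n$ is even.

Define $\pi_G:=\Pf(L)$. By (\ref{star}), $\bar\pi_G=(-1)^m\det D\cdot\pi_G$. Hence $N(\pi_G)=(-1)^m\det M=(-1)^mg(0)$.

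\medskip
Case 2. $n$ is odd.

For $u\in E^n$ define
\[
\ell(u):=\Pf\begin{pmatrix}L&u\\-u^t&0\end{pmatrix},\qquad \pi_G:=\ell(e).
\]
The form $\ell$ is linear and $\ell(u)^2=u^t\adj(L)u$. Since $\adj(L)$ is symmetric, polarization gives $\ell(u)\ell(v)=v^t\adj(L)u$. By (\ref{star}), $\bar\pi_G=(-1)^m\det D\cdot\ell(D^{-1}e)$. Using $\adj(M)=\det D\cdot D^{-1}\adj(L)$, $\det M=0$ and (\ref{shift}), we obtain
\[
(-1)^mN(\pi_G)=e^t\adj(M)e=\det(M+J)=-g(-1)=g(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thred}
The fields $K(x_1,\ldots,x_n)^{S_n}$ and $K(x_1,\ldots,x_n)^{W}$ are isomorphic over $K$.
\end{theorem}

\begin{proof}
For both groups, the coefficient of $T^{n-1}$ in $h$ is $z_0:=z_1+\cdots+z_n$. Hence $\varphi(z_0)=z_0$ and $\varphi(\bar z_0)=\bar z_0$. Define $y_G:=\pi_G\,z_0^{m+1}$. This element is $G$-skew of degree $1$, and
\[
N(y_G)=(-1)^mg(\varepsilon)N(z_0)^{m+1}.
\]
Thus $\varphi(N(y_{S_n}))=N(y_W)$. Restrict $\varphi$ to an isomorphism $F_{S_n}^0\to F_W^0$, and extend this restriction to $F_{S_n}^0(y_{S_n})\to F_W^0(y_W)$ by $y_{S_n}\mapsto y_W$. The extension commutes with $\rho$ because $\rho(y_G)=N(y_G)/y_G$. Now apply Lemma \ref{lemconic}.
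\end{proof}

It remains to study $W$. For $1\leq j\leq m$ define
\[
w_j:=\frac{2z_jz_{j'}}{z_j+z_{j'}},\qquad\text{so that}\qquad
\bar w_j=\frac{2}{z_j+z_{j'}} .
\]
These $2m$ elements are algebraically independent, with $w_j$ of degree $1$ and $\bar w_j$ of degree $-1$. Define
\[
\Lambda_m:=k(w_1,\bar w_1,\ldots,w_m,\bar w_m)^{S_m},\qquad
d_m:=\prod_{j=1}^m\bigl(N(w_j)-1\bigr),
\]
where $S_m$ permutes the pairs $(w_j,\bar w_j)$.

\begin{lemma}\label{lemdesc}
There are $v_1,\ldots,v_m\in\Lambda_m$, homogeneous of degree $1$, and a non-zero homogeneous $f\in\Lambda_m$ such that
\[
\Lambda_m=k(v_1,\bar v_1,\ldots,v_m,\bar v_m),\qquad
d_m=\pm N(f)\bigl(N(v_1)-1\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ take $v_1=w_1$ and $f=1$. Let $m\geq2$. For polynomials $p,q,\ldots$, we write $k(p,q,\ldots)$ for the field generated by their coefficients.

\medskip
Step 1. Define $\mu_j:=w_j\bar w_j-1$ and $p(T):=\prod_j(T-\mu_j)$. Let $q(T)$ be the polynomial of degree less than $m$ with $q(\mu_j)=w_j$ for all $j$. Then $\bar q(\mu_j)=\bar w_j$. The coefficients of $p,q,\bar q$ lie in $\Lambda_m$ and are homogeneous of degrees $0,1,-1$ respectively. The field $k(w_1,\ldots,\bar w_m)$ is the splitting field of $p$ over $k(p,q,\bar q)$, so it has degree at most $m!$ over that field. Hence
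\[
\Lambda_m=k(p,q,\bar q).
\]
Let $u$ be the coefficient of $T^{m-1}$ in $q$, and define $v:=q(0)$. The $w_j$ and $\mu_j$ are algebraically independent, so $u\neq0$ by Lagrange's formula.

\medskip
Step 2. The polynomial $q\bar q-T-1$ has degree $2m-2$ and vanishes at every $\mu_j$. Therefore
\begin{align}
q(T)\,\bar q(T)-T-1=N(u)\,p(T)\,p_1(T)\label{link}
\end{align}
with $p_1\in\Lambda_m[T]$ monic of degree $m-2$. The coefficients of $p_1$ have degree $0$ and are fixed by $\rho$.

By (\ref{link}), all $\mu_j,w_j,\bar w_j$ are algebraic over $k(q,\bar q)$. So the $2m$ coefficients of $q$ and $\bar q$ are algebraically independent. Consequently every polynomial of degree $2m-2$ over an algebraic closure of $k$ is a specialization of the left side of (\ref{link}). It follows that $p_1$ is separable and $p_1(0)\neq0$.

Let $q_1$ be the remainder of $q$ modulo $p_1$. Then
\[
q=q_1+p_1\cdot\Bigl(uT+\frac{v-q_1(0)}{p_1(0)}\Bigr).
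\]
From this formula, its conjugate and (\ref{link}) we get
\begin{align}
\Lambda_m=\Lambda'(u,\bar u,v,\bar v),\qquad\text{where}\quad\Lambda':=k(p_1,q_1,\bar q_1).\label{tower}
\end{align}

\medskip
Step 3. Let $\mu'_1,\ldots,\mu'_{m-2}$ be the roots of $p_1$. Define $w'_j:=q_1(\mu'_j)$ and $w''_j:=\bar q_1(\mu'_j)$. By (\ref{link}), $\mu'_j=w'_jw''_j-1$. Thus $p_1,q_1,\bar q_1$ arise from the $m-2$ pairs $(w'_j,w''_j)$ by the construction of Step 1. These $2m-4$ elements are algebraically independent, since $\Lambda'$ has transcendence degree at least $2m-4$ by (\ref{tower}).

Hence there is an isomorphism $\Lambda'\cong\Lambda_{m-2}$ under which $d':=\prod_j\mu'_j$ corresponds to $d_{m-2}$; here $\Lambda_0=k$ and $d_0=1$. It respects $\rho$ and degrees, as one sees on the coefficients of $p_1,q_1,\bar q_1$. Putting $T=0$ in (\ref{link}) gives
\begin{align}
d_m=\frac{N(v)-1}{N(u)\,d'}.\label{rec}
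\end{align}
If $m=2$, we are done with $v_1=v$, $v_2=u$ and $f=1/u$.

\medskip
Step 4. Let $m\geq3$. By induction $\Lambda'$ is generated by elements $v'_1,\ldots,v'_{m-2}$ of degree $1$ and their conjugates, and $d'=\pm N(f')(N(c)-1)$, where $c:=v'_1$ and $f'$ is homogeneous. Define
\[
v_1:=\frac{v-c}{1-\bar cv}.
\]
This element has degree $1$. It is an invertible fractional linear function of $v$ over $\Lambda'$, and $\bar v_1$ is one of $\bar v$. By (\ref{tower}), the $m$ elements $v_1,u,v'_1,\ldots,v'_{m-2}$ and their conjugates generate $\Lambda_m$. Moreover
\[
N(v_1)-1=-\frac{(N(v)-1)(N(c)-1)}{N(1-\bar cv)} .
\]
Together with (\ref{rec}), this gives $d_m=\pm N(f)(N(v_1)-1)$ for the homogeneous element $f:=(1-\bar cv)/\bigl(uf'(N(c)-1)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain} when {\rm char} $K\neq2$]
By Theorem \ref{thred}, it suffices to generate $K(x_1,\ldots,x_n)^W$ over $K$ by $n$ elements.

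The group $W$ is generated by the transpositions $(j\ j')$ and the even permutations $(i\ j)(i'\ j')$, where $i,j\leq m$. Since $k(w_j,\bar w_j)=k(z_j+z_{j'},z_jz_{j'})$, we have $F_W=\Lambda_m$ for even $n$ and $F_W=\Lambda_m(z_{m+1})$ for odd $n$. The element
\[
\delta:=\prod_{j=1}^m\frac{z_j-z_{j'}}{z_j+z_{j'}}
\]
is $W$-skew of degree $0$. As $\rho$ changes the sign of each factor, $N(\delta)=d_m$. Take $v_1,\ldots,v_m$ and $f$ from Lemma \ref{lemdesc}, and let $r-1$ be the degree of $f$.

\medskip
Case 1. $n=2m$.

Define $\beta:=N(v_1)$, and $\xi_i:=v_i/v_1$ for $2\leq i\leq m$. Then $F_W$ is generated by $v_1$ and the elements $\beta,\xi_i,\bar\xi_i$ of degree $0$, so
\[
F_W^0=k(\beta,\xi_2,\bar\xi_2,\ldots,\xi_m,\bar\xi_m).
\]
The element $y:=\delta f^{-1}v_1^r\beta^{-\lceil r/2\rceil}$ is $W$-skew of degree $1$. We have $N(y)=\pm(\beta-1)$ if $r$ is even, and $N(y)=\pm(\beta-1)/\beta$ if $r$ is odd. In either case $\beta\in k(y,\bar y)$, and so
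\[
F_W^0(y)=k(y,\bar y,\xi_2,\bar\xi_2,\ldots,\xi_m,\bar\xi_m).
\]
Write $y=s_1+\alpha t_1$ and $\xi_i=s_i+\alpha t_i$ with all $s_i,t_i$ fixed by $\rho$. By Lemma \ref{lemconic}, $K(x_1,\ldots,x_n)^W=K(s_1,t_1,\ldots,s_m,t_m)$.

\medskip
Case 2. $n=2m+1$.

Define $\xi_i:=v_i/z_{m+1}$ for $1\leq i\leq m$. Since $N(z_{m+1})=1$, we get
\[
F_W^0=k(\xi_1,\bar\xi_1,\ldots,\xi_m,\bar\xi_m).
\]
The element $y:=\delta f^{-1}z_{m+1}^r$ is $W$-skew of degree $1$, and $N(y)=\pm(N(\xi_1)-1)$. Write $y=s_0+\alpha t_0$ and $\xi_i=s_i+\alpha t_i$ with all $s_i,t_i$ fixed by $\rho$. By Lemma \ref{lemconic}, $K(x_1,\ldots,x_n)^W=K(s_0,t_0,\ldots,s_m,t_m)$, where
\[
s_0^2-at_0^2=\pm(s_1^2-at_1^2-1).
\]
Dividing this relation by $(s_1-1)^2$ expresses $(s_1+1)/(s_1-1)$, and hence $s_1$, in terms of
\[
\frac{s_0}{s_1-1},\qquad\frac{t_0}{s_1-1},\qquad\frac{t_1}{s_1-1}.
\]
These three elements and $s_2,t_2,\ldots,s_m,t_m$ are the required $n$ generators.
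\end{proof}

\begin{remark}
The line may be replaced by a conic, with or without rational points. Keep the hypotheses of this section, let $b\in K^\times$, and let $C$ be the conic $s^2-at^2=b$. Let $S_n$ permute the factors of $C^n$, with odd permutations also applying $(s,t)\mapsto(-s,-t)$ to every factor. In the coordinate $z=s+\alpha t$, the only change is that $\rho(z_i)=b/z_i$. This does not affect $\rho$ on $F_G^0$, and it multiplies $N(y)$ by $b$ in Lemma \ref{lemconic}. The proof of Theorem \ref{thred} is unchanged, and the last proof works with $\pm b$ in place of $\pm1$. Thus $C^n/S_n$ is rational over $K$ for all $n\geq2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain} when char $K=2$}\label{se4}

In this section char $K=2$ and $a\in K^\times$ is arbitrary. The case $n=2$ was noted in Section \ref{se1} and the case $n=3$ is part of Theorem \ref{thHoK}, so we assume $m\geq2$.

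We apply Section \ref{se2} with $k=K$, $z_i=x_i$ and $G=S_n$, and we write $F:=F_{S_n}$. The point is that the right side of (\ref{cong}) is now a square.

\medskip
Step 1. Let $\tau=(1\,2)$ act by (\ref{act}). On $F$ it acts as the substitution $x_i\mapsto a/x_i$. The coefficients of $P$ and $U$ have degrees $0$ and $1$, so $\tau(P)=P$ and $\tau(U)=aU^*$.

Let $\mu_1,\ldots,\mu_m$ be the roots of $P$, and define $\widetilde F:=F(\mu_1,\ldots,\mu_m)$. By Theorem \ref{thgen}, $\widetilde F$ is freely generated over $K$ by the $\mu_j$ and the coefficients of $U$, and $\mathrm{Gal}(\widetilde F/F)=S_m$. Hence $\tau|_F$ extends to an involution of $\widetilde F$ fixing every $\mu_j$, which we again call $\tau$. Define
\[
w_j:=\frac{\mu_j^{1-\varepsilon}U(\mu_j)}{P(\mu_j+1)}\quad(1\leq j\leq m),\qquad
w_0:=\frac{U(0)}{P(1)} .
\]
Here and below, $w_0$ is to be omitted when $n$ is even. By interpolation, $\widetilde F=K(w_0,\mu_1,w_1,\ldots,\mu_m,w_m)$. Formula (\ref{cong}) reads
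\[
T^{2-2\varepsilon}U(T^2)U^*(T^2)\equiv(T^2+1)^{\varepsilon}P(T^2+1)^2\pmod{T^{\varepsilon}P(T^2)}.
\]
Evaluating it at $T=\sqrt{\mu_j}$, and at $T=0$ if $n$ is odd, we get
\begin{align}
w_j\,\tau(w_j)=a(\mu_j+\varepsilon)\quad(1\leq j\leq m),\qquad w_0\,\tau(w_0)=a.\label{char2}
\end{align}

\medskip
Step 2. Define $s_j:=w_j+\tau(w_j)$ for $1\leq j\leq m$. By (\ref{char2}),
\[
\widetilde F=K(w_0,s_1,w_1,\ldots,s_m,w_m).
\]
The group $S_m$ fixes $w_0$ and permutes the pairs $(s_j,w_j)$. So $F$ is generated by $w_0$, the elementary symmetric functions $t_1,\ldots,t_m$ of the $s_j$, and the sums $\sum_{j=1}^ms_j^iw_j$ for $0\leq i<m$. Define
\[
\eta:=\frac{w_1+\cdots+w_m}{t_1},\qquad
u_i:=\sum_{j=1}^ms_j^i\,(w_j+\eta s_j)\quad(1\leq i<m).
\]
Then $F=K(t_1,\ldots,t_m,u_1,\ldots,u_{m-1},\eta,w_0)$. Since $\tau(w_j)=w_j+s_j$, we have
\[
\tau\ :\ t_i\longmapsto t_i,\quad u_i\longmapsto u_i,\quad
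\eta\longmapsto\eta+1,\quad w_0\longmapsto a/w_0 .
\]

\medskip
Step 3. Following Berlekamp \cite{Be} (see also \cite[Remark 5]{STZ}), define
\[
\omega:=\sum_{i<j}\frac{x_j}{x_i+x_j}.
\]
Interchanging $x_i$ and $x_{i+1}$ adds $1$ to $\omega$. Hence $K(x_1,\ldots,x_n)^{A_n}=F(\omega)$. The element $\omega^2+\omega=\sum_{i<j}x_ix_j/(x_i+x_j)^2$ is the sum of the principal $2\times2$ minors of $M$, so it equals $\mu_1+\cdots+\mu_m$. In particular $\tau$ fixes it, and $\tau(\omega)=\omega+c$ for some $c\in\{0,1\}$. By (\ref{char2}),
\[
a(\omega^2+\omega+m\varepsilon)=\sum_{j=1}^m(w_j^2+s_jw_j)=u_1+(\eta^2+\eta)\,t_1^2 .
\]
We use this relation to eliminate $u_1$, and obtain
\[
K(x_1,\ldots,x_n)^{A_n}=K'(\eta,w_0),
\]
where $K':=K(t_1,\ldots,t_m,u_2,\ldots,u_{m-1},\omega+c\eta)$. The $2m-1$ listed generators of $K'$ are fixed by $\tau$.

\medskip
Step 4. If $n$ is even, it follows that
\[
K(x_1,\ldots,x_n)^{S_n}=K'(\eta)^{\langle\tau\rangle}=K'(\eta^2+\eta).
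\]
If $n$ is odd, then $\tau$ adds $1$ to $w_0^2/(w_0^2+a)$, so it fixes $\eta':=\eta+w_0^2/(w_0^2+a)$. Thus
\[
K(x_1,\ldots,x_n)^{S_n}=K'(\eta')(w_0)^{\langle\tau\rangle}=K'(\eta',\,w_0+a/w_0).
\]
In both cases the fixed field has transcendence degree $n$ and is generated by $n$ elements, so it is rational over $K$. This completes the proof of Theorem \ref{thmain}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{HoK}

\bibitem[Be]{Be}
E. R. Berlekamp, \textit{An analog to the discriminant over fields of characteristic two}, J. Algebra \textbf{38} (1976), 315--317.

\bibitem[HaK]{HaK}
M. Hajja and M. Kang, \textit{Twisted actions of symmetric groups}, J. Algebra \textbf{188} (1997), 626--647.

\bibitem[HoK]{HoK}
A. Hoshi and M. Kang, \textit{Twisted symmetric group actions}, Pacific J. Math. \textbf{248} (2010), no.~2; arXiv:0709.1296.

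\bibitem[La]{La}
T. Y. Lam, \textit{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, Amer. Math. Soc., Providence, 2005.

\bibitem[Mae]{Mae}
T. Maeda, \textit{Noether's problem for $A_5$}, J. Algebra \textbf{125} (1989), 418--430.

\bibitem[STZ]{STZ}
F. Scavia, Y. Tschinkel and Z. Zhang, \textit{Noether's problem for alternating groups}, preprint (2026), arXiv:2612.15264.

\end{thebibliography}

\end{document}
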